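# Hardness and Approximation of Districting Planar Maps with a Population Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study balanced districting on planar graphs when districts are arbitrary connected subgraphs of roughly equal population, a setting left open by Dharangutte, Gao, Huang and Yu. For districts of bounded radius, slightly relaxing the balance constraint is known to give an approximation scheme. We show that connected districts stay hard under generous relaxations. It is NP-hard to distinguish planar maps that have a perfect plan from maps on which every districting misses a constant fraction of the population, even if populations may deviate by 49% and a 66–34 split counts as balanced. A similar gap holds for population equality alone, with one resident per block and a 9% tolerance. As the tolerance $\eta$ shrinks, the problem becomes NP-hard to approximate within $(1/\eta)^{\Omega(1)}$. The reductions use bundles of parallel districts to carry codewords of a deletion code. On the positive side, we give a polynomial-time additive approximation scheme for plans with two districts and any fixed number of groups.

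## 1 Introduction

A districting plan is usually required to have connected districts whose populations agree up to a tolerance. One may also want each district to contain a fair share of every political or demographic group. Dharangutte, Gao, Huang and Yu [10] modelled this last requirement as *balanced districting*: cover as much population as possible by disjoint, connected, balanced districts. For planar maps they gave an $O(\log n)$-approximation when districts are stars. They asked about general connected districts, more than two groups, and approximate population equality.

Chen et al. [4] then treated districts of bounded radius on planar graphs. They obtained a constant ratio, and a ratio of $1+\varepsilon$ when balance is relaxed slightly. This suggests that planarity and a tolerance together might make districting easy to approximate. The usual hardness proofs leave this possibility open. Reductions from subset sum need exact arithmetic, and reductions from planar satisfiability lose their gap once a small fraction of the map may be left out.

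We show that planarity and a tolerance do not suffice when there are many districts, and that they do suffice when there are two.

### 1.1 Our Results and Technical Overview

Table 1 summarizes the results. In the hardness rows, only the algorithm may use the stated relaxation. It competes against a solution that meets stricter constraints.

| Districts | Groups | Population tolerance | Share required of each group | Result | Note |
|---|---|---|---|---|---|
| many | 2 | below 50% | above $1/3$ | no PTAS, even if a perfect plan exists | Theorem 1 |
| many | 1, unit weights | 9% | none | no PTAS | Theorem 1 |
| many | 2 | $\eta$ | positive | NP-hard within $(1/\eta)^{\Omega(1)}$ | Theorem 2 |
| many | 2 | below 50% | $1/(2+\eta)$ | NP-hard within $(1/\eta)^{\Omega(1)}$ | Theorem 2 |
| many | $d$ | below 50% | positive | NP-hard within $2^{\Omega(d)}$ | Theorem 2 |
| two | $d$ | any target | any target | additive error $\varepsilon$ in time $n^{O(d/\varepsilon)}$ | Theorem 3 |

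*Table 1: Results for connected districts on planar graphs.*

**Challenges.** Districts that join two heavy blocks behave like disjoint paths. With exact populations, weights can force each block to find one particular partner. With a constant tolerance, only constantly many weights can be told apart, so a block has many possible partners.

**Codewords across parallel districts.** We replace each block by a row of blocks whose weights spell a codeword. By Euler's formula, any solution falls into few *ribbons* of parallel paths. Each ribbon spells a common subsequence of two codewords, so a deletion code makes ribbons between the wrong rows wasteful. Two letters already give a constant gap. A recursive construction over $K$ letters gives the gap $K^{\Omega(1)}$.

**Two districts.** The border between two districts is a cycle in the dual graph. We set aside a set of blocks of small total population, and simplify the border by reassigning only these blocks. If a simplified border meets a breadth-first layer many times, then its complexity grows exponentially with the distance from that layer. Hence it meets selected layers $O(1)$ times, and dynamic programming applies.

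### 1.2 Related work

**Districting.** Dyer and Frieze [12] proved that partitioning a planar graph into connected parts of exactly equal size is NP-hard. Hardness is also known for compact plans [9], competitive districts [6] and gerrymandering [11]. Chen et al. [4] show inapproximability with three groups for the unrelaxed problem. To our knowledge, no earlier planar gap survives both a constant tolerance and the loss of a constant fraction of the population. For two districts, Chlebíková [5] gave a $4/3$-approximation for maximizing the smaller population. Soltan, Yannakakis and Zussman [18] find near-proportional splits of two groups in 2- and 3-connected graphs.

**Algorithms.** Chuzhoy, Kim and Nimavat [7] proved that planar disjoint paths is hard to approximate when every source has its own sink. The variable gadget and the recursion in Section 3.3 adapt their construction. Our addition is the use of codes to bring the number of commodities down to a constant. The codes come from the greedy method of Schulman and Zuckerman [17] and the counting argument of Chvátal and Sankoff [8].

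Our algorithm uses Baker's shifting [1], the transfer of face weights to edges due to Park and Phillips [16], and rank-based dynamic programming [3]. Rerouting a cheapest cycle along concentric cycles appears in work on cycles through given terminals [15, 2]. Here the rerouting must also keep given faces on their side of the cycle.

### 1.3 Open Problems

We do not settle the case of a fixed number $k\ge3$ of districts. We also do not know whether a fixed tolerance allows some constant ratio, which by Theorem 2 would have to grow as the tolerance shrinks. The gaps and exponents that we prove are very small, and we have not optimized them.

## 2 Preliminaries

Let $G=(V,E)$ be a connected simple planar graph whose $n$ vertices are called *blocks*. There are $d$ groups with populations $p_1,\dots,p_d:V\to\mathbb Z_{\ge0}$, and $w=\sum_g p_g$. A *district* is a nonempty set of blocks that induces a connected subgraph. A *districting* is a family of disjoint districts, and a *plan* is a districting that covers $V$.

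A district $D$ is *$c$-balanced* if $p_g(D)\ge w(D)/c$ for every $g$. Given a target population $P$, it is *within tolerance $\eta$* if $|w(D)-P|\le\eta P$. As in [10], the objective is the total population of the districts that meet the constraints.

A *3SAT-5 formula* has three distinct variables in each clause, and each variable occurs in five clauses.

**Fact 2.1** (Feige [14]). *For some $\varepsilon_0\in(0,1)$, it is NP-hard to distinguish satisfiable 3SAT-5 formulas from those in which every assignment violates at least an $\varepsilon_0$ fraction of the clauses.*

We call formulas of the second kind *far*, and write $m$ for the number of clauses.

## 3 Hardness Results

**Theorem 1.** *There is $\varepsilon>0$ for which each of the following distinctions is NP-hard on planar graphs.*

*(a) Two groups, any fixed $\eta<1/2$ and $2\le c<3$.*
- *Yes: there is a plan in which every district has population exactly $P$ and is 2-balanced.*
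- *No: every districting by $c$-balanced districts within tolerance $\eta$ covers population at most $(1-\varepsilon)w(V)$.*

*(b) One group, and every block has population 1.*
- *Yes: there is a plan in which every district has $(1+o(1))P$ blocks.*
- *No: every districting within tolerance $0.09$ covers at most $(1-\varepsilon)n$ blocks.*

The gap grows without bound if either constraint is tightened, or if there are more groups.

**Theorem 2.** *There is $\alpha>0$ such that, in each setting below, the following distinction is NP-hard on planar graphs, where $k$ is part of the input.*
- *Yes: there is a plan in which every district has population exactly $P$ and at least $k$ districts are $c$-balanced.*
- *No: at most $k/\rho$ disjoint districts meet the relaxed constraints.*

| | Groups | $c$ | Relaxed constraints | $\rho$ |
|---|---|---|---|---|
| (a) | 2 | any fixed $c>2$ | tolerance $\eta$, both groups present | $\eta^{-\alpha}$ |
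| (b) | 2 | 2 | any tolerance below $1/2$, $(2+\eta)$-balanced | $\eta^{-\alpha}$ |
| (c) | $d$ | $d$ | any tolerance below $1/2$, all groups present | $2^{\alpha d}$ |

*Here $\eta>0$ is any constant that is sufficiently small in terms of $c$, and $d$ is any sufficiently large even constant.*

Both theorems follow from a statement about paths. Consider a connected planar graph with *terminals* of degree one. Each terminal is a *source* or a *sink* and has a *label*. A *routing* is a set of vertex-disjoint paths, each joining a source to a sink with the same label.

**Lemma 3.1.** *There are constants $\varepsilon_1>0$ and $\beta\in(0,1)$ with the following properties.*

1. *With two labels, it is NP-hard to distinguish whether some routing uses all terminals, or every routing misses at least an $\varepsilon_1$ fraction of them.*
2. *Fix $T\ge1$ and let $K=2^{2T+10}$. With labels $\pm1,\dots,\pm K$, it is NP-hard to distinguish whether some routing has $k$ paths, or every routing has at most $2\beta^Tk$ paths.*

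Routing only the best label by maximum flow is a $2K$-approximation, so the dependence on $K$ in part 2 is optimal up to the exponent.

### 3.1 Keys, Locks and Stacks

All sources lie on a horizontal *line*, and the rest of the graph is drawn below it. A *key* is a run of $\ell$ consecutive sources.

A *box* is a graph drawn in a rectangle. It meets the boundary of the rectangle only in its *doors*, which are vertices on the top side. It is attached to the rest of the graph only at its doors. A *lock* is a box that consists of $\ell$ doors, all of them sinks. An *island* is a row of boxes placed side by side. The bottom side of this row is its *spine*, which the graph never touches.

Every key and lock has a *name*, and its labels spell the codeword of that name from left to right. A path of a routing is *faithful* if its key and lock have the same name. The codewords come from the next lemma, proved in Appendix A.

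**Lemma 3.2.** *For fixed $\delta>0$ and $T$, one can construct in time $\mathrm{poly}(M)$ a family of $M$ words of a common length $\ell=O(\log M)$ of either of the following kinds.*

1. *The words are binary. For $z\ge\delta\ell$, substrings of two different words that are both shorter than $1.02z$ have no common subsequence of length $z$.*
2. *The words are concatenations of pairs $(+a,-a)$ with $1\le a\le 2^{2T+10}$. Any common subsequence of two different words is shorter than $2^{-T-3}\ell$.*

The *stack* of islands $I_1,\dots,I_r$ with $q$ doors is the following box. Let $W$ be the larger of $q$ and the total number of doors in the islands. Place $r$ grids, each with $3W$ columns and $W+1$ rows, one below another. Join consecutive grids by vertical edges in the leftmost $W$ and rightmost $W$ columns. Draw $I_j$ just below the middle of grid $j$, and join its doors in order to distinct middle vertices of the bottom row. Finally, attach $q$ new doors to distinct vertices of the top row of grid 1.

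**Lemma 3.3.** *Choose $p$ doors of a stack and a list of $p$ distinct doors of its islands. Suppose that for each $j$, after the doors of $I_1,\dots,I_{j-1}$ are deleted from the list, those of $I_j$ are consecutive and in left-to-right order. Then there are disjoint paths through the grids joining the $i$-th chosen door from the left to the $i$-th listed door, for all $i$.*

*Proof.* In one grid, any $p'\le W$ top vertices can be linked to any $p'$ bottom vertices. Indeed, fewer than $p'$ vertices miss a row and a column through each of the two sets, so Menger's theorem applies. By planarity the linkage preserves order. In grid $j$, send the paths for $I_j$ to their doors, the earlier paths to the left columns, and the later paths to the right columns. ∎

Soundness rests on two consequences of planarity.

**Lemma 3.4.** *Take disjoint curves that start at points $x_1<x_2<\cdots$ of the line and run below it. Suppose each ends on one of two disjoint horizontal segments, arriving from above, and otherwise avoids both segments. Then neither of the following occurs.*

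1. *Curves 1 and 3 end on one segment, and curves 2 and 4 on the other.*
2. *Curves 1, 2, 3 end on one segment in the left-to-right order 1, 3, 2.*

*Proof.* The first pattern gives disjoint arcs in a half-plane with interlaced ends. For the second, join $x_1,x_2,x_3$ to a point above the line and contract the segment. Three internally disjoint arcs between two points have opposite cyclic orders at these points. Left to right is counterclockwise at the upper point and clockwise at the segment. So the order on the segment is a cyclic shift of 1, 2, 3. ∎

A *ribbon* is a set of paths of a routing from one key to one lock. Its sources must be consecutive among the used sources of the key. Its sinks must be consecutive among the used sinks of the lock, in the same order.

**Lemma 3.5.** *With $M$ keys and $M$ locks, every routing can be partitioned into at most $6M$ ribbons.*

*Proof.* Put a vertex above each key and inside each lock, and extend the paths to these vertices. This gives a bipartite plane multigraph. Consider one nontrivial component by itself, with $v$ vertices, $e$ edges and $f=e-v+2$ faces, of which $f_2$ have length two. From $2e\ge2f_2+4(f-f_2)$ we get $f_2\ge e-2v$.

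Each vertex has one angle that wraps around from its rightmost edge to its leftmost edge. So at least $e-3v$ faces of length two have no such angle. Each of these lies between two paths that are consecutive at both ends, in the same order. Chaining these pairs leaves at most $3v$ ribbons. Now sum over the components. ∎

### 3.2 Two Labels

*Proof of Lemma 3.1(1).* Given a 3SAT-5 formula, use names $a_v,b_v$ for each variable $v$, names $x_C,y_C$ for each clause $C$, and a name $e_{v,C}$ for each occurrence. List the clauses of $v$ as $C_1,\dots,C_5$ with the positive occurrences first, and let $U_v=e_{v,C_1}\cdots e_{v,C_5}$.

Form $U_v^+$ from $U_v$ by replacing $e_{v,C}$ with $x_C\,e_{v,C}\,y_C$ for each positive occurrence. Form $U_v^-$ in the same way for the negative occurrences. On the line, place the keys
$$a_v\;U_v^+\;U_v^-\;b_v$$
for one variable after another. Of the two keys named $e_{v,C}$, call the one between $x_C$ and $y_C$ *guarded*.

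The graph is a single stack whose doors are the sources. Its islands are rows of locks, from top to bottom as follows:

- single locks, one for each $e_{v,C}$, two for each $x_C$ and two for each $y_C$;
- a clause island $x_Cy_C$ for each $C$;
- a variable island $a_vU_vb_v$ for each $v$.

Every name has as many keys as locks, and there are $M\le14m$ locks. Put $\zeta=\varepsilon_0/70$, and use the binary code of Lemma 3.2 with $\delta=\zeta/12$.

**Completeness.** Take a satisfying assignment. The island of $v$ takes the keys $a_v,b_v$, together with the $e$-keys of $U_v^-$ if $v$ is true and of $U_v^+$ otherwise. The island of $C$ takes the keys $x_C,y_C$ at a true literal. The guarded key between them is not taken by its variable. All remaining keys go to single locks. Lemma 3.3 then routes every terminal.

**Soundness.** Suppose the formula is far, and fix a routing. Call a lock *good* if a faithful path ends in it. Fix one such path for each good lock and extend it straight down to the spine. Call a variable good if all locks of its island are good. An occurrence $(v,C)$ of a good variable is *open* if the path of the lock $e_{v,C}$ in its island starts at the unguarded key.

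A good variable cannot have both a positive and a negative open occurrence. Their paths would start in $U_v^-$ and $U_v^+$ respectively, and with the path of $a_v$ they would form the pattern 1, 3, 2. Hence some assignment makes all open occurrences true.

Let $C$ be a clause whose island has two good locks and whose three variables are good. The path of its lock $x_C$ starts between $a_v$ and $b_v$ for some variable $v$ of $C$. By Lemma 3.4(1), so does the path of its lock $y_C$. These paths therefore start on the two sides of the guarded key $e_{v,C}$. Lemma 3.4(1), applied to $a_v,x_C,e_{v,C},y_C$, shows that $(v,C)$ is open. So $C$ is satisfied.

A lock that is not good affects at most five clauses. Thus at least $\varepsilon_0m/5\ge\zeta M$ locks are not good. Each of their sinks is unused or ends an unfaithful path.

Let $u$ be the number of unused sinks, which is also the number of unused sources. By Lemma 3.5, ribbons with fewer than $\delta\ell$ paths hold at most $6\delta M\ell$ paths. By the code property, an unfaithful ribbon with $z\ge\delta\ell$ paths spans at least $z/50$ unused terminals in its key or its lock. Different ribbons span disjoint intervals, so these ribbons hold at most $100u$ paths. Hence
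$$\zeta M\ell\le 101u+6\delta M\ell,$$
which gives $u\ge(\zeta/202)M\ell$. ∎

### 3.3 Amplifying the Gap

*Proof of Lemma 3.1(2).* Set
$$\beta=1-\frac{\varepsilon_0}{14},\qquad \gamma=\frac{\varepsilon_0\beta^T}{48},\qquad s=\lceil 13/\gamma\rceil,\qquad h=\lceil160s/\varepsilon_0\rceil .$$
A *unit of level $t$* consists of a row of keys and a box with $q_t=(7mh)^t\ell$ doors. A unit of level 0 is one key and one lock, with a name used nowhere else.

For $t\ge1$, divide the row into one interval per variable $v$. Divide this interval into three *zones* $\ast,0,1$, in this order. Each zone has one *slot* for each clause containing $v$, so there are $9m$ slots in all.

A *bundle* is a sequence of $h$ units of level $t-1$, called *children* and indexed by $1,\dots,h$. Every slot holds a *variable bundle*. The slot of $C$ in zone $b\in\{0,1\}$ also holds a *clause bundle* if $v=b$ satisfies $C$. Within a slot, the key rows of the children are sorted by index. There are $12m$ bundles.

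The box is the stack with $q_t$ doors of the following islands, with the clause islands on top.

- The island of $C$ holds the boxes of its three clause bundles, sorted by index.
- The island of $v$ holds the boxes of its variable bundles, with the zones in the order $\ast,1,0$. Within a zone, the order is that of the line.

The final graph is a stack whose only island is the box of a unit of level $T$, and whose doors are the sources of that unit. It has $M=(12mh)^T$ keys, and we use the second code of Lemma 3.2. Its size is polynomial for fixed $T$. Let $k=q_T$.

**Completeness.** Take a satisfying assignment. We claim that a unit of level $t$ has $q_t$ sources, forming whole keys, whose partner sinks can be linked inside the box to its doors in the same order. This is trivial for $t=0$.

For $t\ge1$, if $v$ has value $b$, select its variable bundles in zones $\ast$ and $1-b$. For each clause, select one clause bundle at a true literal. This selects $7m$ bundles, no two in one slot. Apply induction to their children, and list the children's doors in the order of the line.

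Each selected clause bundle is consecutive in this list. Once these are deleted, the selected children of each variable are consecutive and in island order. Lemma 3.3 proves the claim, and a last application to the outer stack gives $k$ paths.

**Soundness.** Suppose the formula is far, and fix a routing. Since $M\ell=(12/7)^Tk$, Lemmas 3.2 and 3.5 bound the number of unfaithful paths by
$$6M\cdot2^{-T-3}\ell\le(6/7)^Tk\le\beta^Tk.$$
It remains to show that at most $\beta^tq_t$ faithful paths start in any unit of level $t$. This is clear for $t=0$. Let $t\ge1$, write $q=q_{t-1}$, and call a child *active* if at least $\gamma q$ faithful paths start in it.

Given up to four disjoint sets of at least $s$ active children each, we can choose a child from each set, and a faithful path of that child, so that no chosen path enters the box of another chosen child. To see this, choose the children and then their paths uniformly and independently. Any fixed path is chosen with probability at most $1/(s\gamma q)$. At most $q$ paths enter a child's box, since it has $q$ doors. So the failure probability is at most $12/(s\gamma)<1$.

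Stop each chosen path at the first door of its own box, and extend it straight down to the spine. The resulting curves are disjoint, so Lemma 3.4 has three consequences.

1. *The two bundles of a slot are both active at fewer than $4s$ indices.* Otherwise split these indices into four consecutive sets of size at least $s$, and alternate between the bundles. This gives the first forbidden pattern.
2. *Two bundles of the same clause are both active at fewer than $3s$ indices.* Otherwise split the indices into three such sets. Use the bundle that is earlier on the line for the first and third, and the other for the second. This gives the pattern 1, 3, 2.
3. *Each variable has a zone with fewer than $s$ active children in variable bundles.* Otherwise its three zones give the pattern 1, 3, 2.

Fix one such zone for each variable and call it *sparse*. Set $v=b$ if its sparse zone is $b\in\{0,1\}$, and arbitrarily otherwise. Discard the children of clause bundles at the shared indices in 1 and 2. Discard also the active children of variable bundles in sparse zones. At most $40ms$ children are discarded.

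Now fix an index. Each slot retains at most one active child with this index, and $6m$ slots lie outside the sparse zones. The children retained in sparse zones belong to distinct clauses, all satisfied by the assignment. So the number of active children is at most
$$(7-\varepsilon_0)mh+40ms\le(7-\tfrac34\varepsilon_0)mh.$$
By induction, the number of faithful paths is at most
$$(7-\tfrac34\varepsilon_0)mh\,\beta^{t-1}q+12mh\,\gamma q\le(7-\tfrac12\varepsilon_0)mh\,\beta^{t-1}q=\beta^tq_t.\qquad∎$$

### 3.4 From Paths to Districts

Except in Theorem 1(b), only terminals have population. Since the graph is connected, a districting that covers all terminals extends to a plan by absorbing the other blocks one at a time.

*Proof of Theorem 1.* We use Lemma 3.1(1).

(a) Let $P=6$. Give sources and sinks of the first label the populations $(3,0)$ and $(0,3)$. For the second label use $(2,1)$ and $(1,2)$. A full routing gives the required plan.

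Conversely, a district within tolerance $\eta<1/2$ has exactly two terminals. If it is $c$-balanced with $c<3$, its populations are $(3,3)$. So it joins a source and a sink of one label, and a districting yields a routing of the same size.

(b) Let the graph have $n_0$ vertices, and put $\Lambda=1000n_0^2$ and $P=11\Lambda$. Give sources and sinks the values 4 and 7 for the first label, and 5 and 6 for the second. Attach $x\Lambda$ leaves to each terminal of value $x$. A full routing gives a plan with district sizes in $[P,P+n_0]$.

Conversely, a district within tolerance has between $10.01\Lambda$ and $11.99\Lambda$ blocks. So the values of its terminals sum to some $x\ge11$. If $x=11$, it joins a source and a sink of one label. In a No instance, such districts hold at most a $1-\varepsilon_1$ fraction of the total value. If $x\ge12$, the district omits at least $(x-11.99)\Lambda\ge x\Lambda/1200$ leaves of its terminals. A leaf cannot be covered without its terminal. So at least an $\varepsilon_1/1200$ fraction of the leaves is uncovered, and the leaves are more than half of all blocks. ∎

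*Proof of Theorem 2.* Use the graph of Section 3.3. Every key and lock consists of consecutive *twins* labelled $+a,-a$. Join each pair of twins by an edge, which preserves planarity. Assign populations as follows.

(a) Let $N=\lceil K\max\{6,c/(c-2)\}\rceil$ and $P=2N$. A source labelled $i$ gets $(N+i,0)$, and a sink labelled $i$ gets $(0,N-i)$. If $\eta<1/(2N)$, a district within tolerance has population exactly $P$.

(b) Renumber the labels as $1,\dots,2K$, and let $P=8K$. A source labelled $i$ gets $(2K+i,2K-i)$, and a sink gets $(2K-i,2K+i)$. If $\eta\le1/(2K)$, a $(2+\eta)$-balanced pair of terminals is exactly balanced.

(c) Suppose $2K\le\binom{d-1}{d/2-1}$, and let $P=d$. Associate with the labels distinct sets of $d/2$ groups, all containing group 1. A source has one resident from each group in its set. A sink has one from each group outside its set.

In each case, a district meeting the relaxed constraints has exactly two terminals, which are a source and a sink of one label. In particular, it contains no twin edge. So a No instance has at most $2\beta^Tk$ disjoint such districts.

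In a Yes instance, the $k$ paths are $c$-balanced and have population $P$. They use whole keys and locks, so the unused terminals split into twins, each pair of population $P$. This gives the plan.

Finally, take the largest $T$ that the condition on $\eta$ or $d$ permits. Then $K=\Omega_c(1/\eta)$ or $K=2^{d-O(\log d)}$, and the gap $\beta^{-T}/2$ is $K^{\Omega(1)}$. ∎

## 4 An Algorithm for Two Districts

**Theorem 3.** *Given a connected planar graph with $d$ groups and $\varepsilon\in(0,1)$, one can compute with $n^{O(d/\varepsilon)}$ arithmetic operations a list of two-district plans with the following property. For every two-district plan $(A,B)$, some listed plan $(A',B')$ satisfies*
$$|p_g(A')-p_g(A)|\le\varepsilon\,p_g(V)\qquad\text{for all } g.$$

For example, suppose there is a plan with two $c$-balanced districts of equal population. Running the algorithm with accuracy $\varepsilon/(8c)$ finds a plan whose districts are $(1+\varepsilon)c$-balanced and within tolerance $\varepsilon$.

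We cut the border at one edge and treat it as a path in the dual graph. Section 4.1 defines the layers. Sections 4.2 and 4.3 simplify the path, and Section 4.4 completes the algorithm.

### 4.1 Contours

Let $H$ be a connected simple plane graph with $N\ge2$ edges, a root face $f_0$, and distinct vertices $s,t$. Measure distance from $f_0$ in the vertex–face incidence graph. A face at distance $2j$ and a vertex at distance $2j-1$ have *level* $j$.

For a set $S$ of faces, $\partial S$ is the set of edges with exactly one side in $S$. Edge sets are added modulo 2.

A *region of level $j$* is a maximal set of faces of level at least $j$ that is connected through shared edges. Each region of level $j\ge1$ lies in one region of level $j-1$, its *parent*, so the regions form a tree. The *contour* of a region $X$ of level $j\ge 1$ is $C_X=\partial X$. The next lemma is proved in Appendix B.

**Lemma 4.1.** *Let $X$ be a region of level $j\ge1$.*

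1. *$C_X$ is a cycle on vertices of level $j$. Its inside, the side without $f_0$, consists of the faces of $X$. Each of its edges separates a face of level $j$ from one of level $j-1$. Contours are edge-disjoint.*
2. *Suppose a path has distinct ends on $C_X$ and otherwise lies strictly outside it. Then $j\ge2$, and the path meets the contour of the parent of $X$.*
3. *Two contours share at most one vertex, and every cycle made of contour edges is a contour.*

A *visit* of a path $Q$ to $C_X$ is a component of $Q\cap C_X$.

Suppose some faces are declared *free*, and let $\mathcal B=\{\partial S: S\text{ consists of free faces}\}$. This is a vector space over $\mathbb F_2$. Two $s$–$t$ paths are *equivalent* if their sum is in $\mathcal B$. A path is *minimal* if no equivalent path has fewer non-contour edges.

### 4.2 Minimal Paths Grow Exponentially

Let $Z$ be a region of level $j>R$, and suppose that all faces with level in $[j-R,j+R]$ are free. Let $\mathcal T$ be the subtree consisting of $Z$, its ancestors, and all regions that contain a non-free face. Let $\mathcal C_r$ be the set of regions of $\mathcal T$ within tree distance $r$ of $Z$, and let $b_r=|\mathcal C_r|$.

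**Lemma 4.2.** *Let $Q$ be minimal, and let $\nu_r$ be its total number of visits to the contours of $\mathcal C_r$. For an absolute constant $\kappa_0>1$ and all $2\le r\le R$,*
$$\nu_r\le\kappa_0\,(\nu_r-\nu_{r-2}+b_r^2).$$

*Proof.* Write $\mathcal C=\mathcal C_r$ and $\sigma=\nu_r-\nu_{r-2}+b_r^2$. A *rung* is the part of a contour of $\mathcal C$ between two consecutive visits. There are $\nu_r$ rungs, and we must show that this is $O(\sigma)$.

**Rungs and cells.** Discard one rung from each visited contour. Also discard every rung that contains $s$, $t$, or a vertex on two contours of $\mathcal C$. By Lemma 4.1(3), this discards $O(b_r^2)$ rungs. We may assume that some rung is kept. Kept rungs are internally disjoint paths with distinct ends. At most two end at any vertex, and no two share both ends.

Let $\Gamma$ be the union of $Q$ and the kept rungs, and call its faces *cells*. When rungs are viewed as edges, $Q$ is a spanning tree of $\Gamma$. By planar duality, the cells form a tree whose edges are the kept rungs.

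Let $z(\rho)$ be the cycle that a kept rung $\rho$ forms with $Q$. Any even subgraph of $\Gamma$ is the sum of $z(\rho)$ over its rungs. We claim:

$(\ast)$ No $s$–$t$ path $Q'\ne Q$ in $\Gamma$ has $\sum_{\rho\subseteq Q'}z(\rho)\in\mathcal B$.

Indeed, this sum is $Q+Q'$, so $Q'$ would be equivalent to $Q$. It has no new non-contour edge, so by minimality $Q+Q'$ consists of contour edges. By Lemma 4.1(3), it contains a contour. This contour has a kept rung and lies entirely in $\Gamma$, although one of its rungs was discarded. This is a contradiction.

**Ladders.** *Mark* a cell if it contains a discarded rung or an unvisited contour of $\mathcal C$, or if it borders a kept rung of a region outside $\mathcal C_{r-2}$. There are $O(\sigma)$ marked cells.

An unmarked cell contains only free faces. To see this, note that all its faces lie in the same regions of $\mathcal C$. It borders a rung of some $X\in\mathcal C_{r-2}$, so the deepest of these regions, $Y$, is $X$ or its parent. Faces at the level of $Y$ are free. A non-free face of the cell would therefore lie in a child of $Y$. That child would belong to $\mathcal C$, contrary to the choice of $Y$.

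Hence the sum of $z(\rho)$ over the rungs around an unmarked cell lies in $\mathcal B$. By $(\ast)$, every leaf of the tree of cells is marked. So the edges of this tree split into $O(\sigma)$ *ladders*, the maximal paths whose inner cells are unmarked and have degree two. Rungs of one ladder have the same $z(\rho)$ modulo $\mathcal B$. Thus:

$(\ast\ast)$ No $s$–$t$ path $Q'\neq Q$ in $\Gamma$ uses an even number of rungs from every ladder.

Order the ends of kept rungs along $Q$. The first end of a rung *opens* it and the second *closes* it. At a shared vertex, put a closing end before an opening end, and order two ends of the same kind so that their rungs are nested. Two rungs *cross* if their ends alternate. Rungs that share a vertex do not cross.

In describing paths, a dash follows $Q$ and an arrow follows a rung. Two rungs $ab$ and $a'b'$ that are not nested can be named so that $a<a'$ and $b<b'$. They give the path $s-a\to b-a'\to b'-t$. By $(\ast\ast)$, the rungs of a ladder are therefore pairwise nested.

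Walk around $Q$, along its left side and back along its right side. Two rung ends met consecutively border a common cell, and they belong to one ladder if that cell is unmarked and has degree two. The total degree of all other cells is twice the number of ladders. So the ladder changes $O(\sigma)$ times during the walk.

Delete from $Q$ both vertices at each change, the ends of all discarded rungs, and $s,t$. This leaves $O(\sigma)$ subpaths, called *stretches*. Each stretch carries ends from at most two ladders, one on each side.

**Few crossings.** A *corner* is a pair $x<y$ of consecutive ends in the order along $Q$. Its *type* records the ladder and the kind of each end. It is *crossing* if its two rungs cross. Write $\bar x$ for the other end of the rung at $x$.

Suppose that $x_1<y_1<x_2<y_2$ form two crossing corners of one type, and that their rungs have eight distinct end vertices. There are the following cases.

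- If all four ends open, then $y_2<\bar x_2<\{\bar x_1,\bar y_2\}<\bar y_1$. This gives the path
$$s-x_1\to\bar x_1-\bar y_2\to y_2-\bar x_2\to x_2-y_1\to\bar y_1-t.$$
- If all four ends close, reverse $Q$ and use the first case.
- If the $x_i$ open and the $y_i$ close, then $\bar y_2<\bar y_1<x_1$ and $y_2<\bar x_2<\bar x_1$. This gives the path
$$s-\bar y_2\to y_2-\bar x_2\to x_2-y_1\to\bar y_1-x_1\to\bar x_1-t.$$

A closing end followed by an opening end is never a crossing corner. So every case contradicts $(\ast\ast)$.

The rungs of a corner share vertices with the rungs of only $O(1)$ corners. Hence each type has $O(1)$ crossing corners. Each stretch has at most 16 types, and only $O(\sigma)$ corners are not inside a stretch. So there are $O(\sigma)$ crossing corners.

An opening end followed by a closing end is either a crossing corner or the pair of ends of the innermost rung of a ladder. So the kind of end changes $O(\sigma)$ times along $Q$.

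**Bands.** Cut the sequence of ends at every corner that is crossing, changes kind, or is not inside a stretch. This gives $O(\sigma)$ *runs*. Each run meets at most two ladders, and its rungs are nested.

A *band* is the set of rungs that open in one given run and close in another given run. Along a ladder, both runs change monotonically. So a ladder meets no more bands than runs, and there are $O(\sigma)$ bands.

The opening ends of a band are consecutive. Indeed, a rung that opens between two of them is nested between their rungs, so it closes in the same run. The closing ends are consecutive for the same reason.

Take three consecutive rungs $\rho_1,\rho_2,\rho_3$ of a band, with ends $x_1<x_2<x_3<\bar x_3<\bar x_2<\bar x_1$, and let $\rho_2\subseteq C_X$. We claim that $X$ is the topmost region of $\mathcal C$.

Both $Q[x_1,x_3]$ and $Q[\bar x_3,\bar x_1]$ lie in stretches, so they contain no end of a discarded rung. A visit to $C_X$ carries exactly two ends of rungs of $C_X$, at its extremities. A kept rung that meets $C_X$ belongs to $C_X$. Hence the visit at $x_2$ has $x_1$ or $x_3$ as its other end, and the visit at $\bar x_2$ has $\bar x_1$ or $\bar x_3$.

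These two visits lead to different rungs, since otherwise $C_X$ would have no discarded rung. Reversing $Q$ if necessary, they are $Q[x_1,x_2]$ and $Q[\bar x_3,\bar x_2]$. Then $\bar x_1,x_2,\bar x_2,x_3$ are distinct vertices, in this order along $C_X$.

The arcs $Q[x_2,x_3]$ and $Q[\bar x_2,\bar x_1]$ are disjoint. No rung ends at their inner vertices and neither lies in a visit, so they meet $C_X$ only at their ends. These ends interlace on $C_X$, so one arc lies outside $C_X$. By Lemma 4.1(2), this arc meets the parent's contour, which avoids both ends of the arc. If the parent were in $\mathcal C$, one of its rungs would end inside the arc. This proves the claim.

The topmost region has distance $r$ from $Z$, so it has at most $\sigma$ rungs. Apart from these, each band has at most two rungs. Hence $\nu_r=O(\sigma)$. ∎

### 4.3 Choosing the Free Faces

Let $\theta=1-1/\kappa_0$, and fix $\delta>0$ with $2^{4\delta}\theta<1$. Take an even $R=O(\log N)$ with $\theta^{R/2}N\le1$. For an integer $L\ge R$ and a *shift* $i\in\mathbb Z_L$, the *cut levels* are the integers $j>R$ with $j\equiv i\pmod L$.

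Let a face $f$ of level $\lambda$ lie in the regions $X_0\supseteq\dots\supseteq X_\lambda$. Put $\phi_f(x)=\log_2(|X_0|/|X_x|)$, and extend $\phi_f$ by constants to all integers. Call $f$ *exposed at $j$* if $|\lambda-j|\le R$, or if
$$\phi_f(j+r)-\phi_f(j-r)>\delta r\quad\text{for some integer } r\ge1.$$
For shift $i$, the free faces are those exposed at some cut level. The root face is never free.

**Lemma 4.3.** *Each face is free for $O(\log N)$ shifts. For every shift, a minimal path visits each contour at a cut level at most $\kappa$ times, where $\kappa$ is an absolute constant.*

*Proof.* For each $j$ that satisfies the displayed inequality, take a witnessing interval $[j-r,j+r]$. Select disjoint intervals greedily by decreasing radius. Every such $j$ is within $2r$ of the centre of a selected interval of some radius $r$. The function $\phi_f$ is nondecreasing with range in $[0,\log_2N]$, so the selected radii sum to at most $\delta^{-1}\log_2N$. Thus $f$ is exposed at no more than $2R+1+5\delta^{-1}\log_2N$ levels.

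Now let $Z$ lie at a cut level $j$, let $1\le r\le R$, and let $X$ be its ancestor at level $j-r$. Every region $Y\in\mathcal C_r$ is contained in $X$ and has level at most $j+r$. If $Y$ contains a non-free face, that face is not exposed at $j$, so $|Y|\ge2^{-\delta r}|X|$. Regions of one level are disjoint, which gives $b_r\le(2r+1)(2^{\delta r}+1)$.

Lemma 4.2 says that $\nu_{r-2}\le\theta\nu_r+b_r^2$. Also $\nu_R\le N$, because rungs are edge-disjoint. So the number of visits to $C_Z$ is
$$\nu_0\le\theta^{R/2}N+\sum_{x=1}^{R/2}\theta^{x-1}b_{2x}^2=O(1).\qquad∎$$

### 4.4 Piecing Everything Together

Paths with few visits can be searched efficiently. The next lemma is proved in Appendix B.

**Lemma 4.4.** *Suppose $H$ arises from a simple graph containing $s,t$ by subdividing every edge once. Give each direction of each edge a vector in $\{-W,\dots,W\}^d$, and fix a shift. In time $2^{O(L)}(NW)^{O(d)}$ one can list $s$–$t$ paths whose vector sums include the sum of every $s$–$t$ path that visits each contour at a cut level at most $\kappa$ times.*

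*Proof of Theorem 3.* Ignore empty groups, and round the populations to $\hat p_g(x)=\lfloor 2n\,p_g(x)/(\varepsilon p_g(V))\rfloor$. Do the following for every ordered edge $uv$ of $G$.

Subdivide each edge of the dual graph into three. Delete the middle edge of the dual of $uv$, and call its ends $s,t$. Subdivide all remaining edges once more to obtain $H$. Its root face is the union of the faces $u$ and $v$, and its other faces are the other blocks. By planar duality, the $s$–$t$ paths of $H$ correspond to the plans $(A,B)$ with $u\in A$ and $v\in B$. Name $s,t$ so that $A$ lies to the left of the path.

Take a spanning tree of $G$ rooted at $v$. For each tree edge with child $x$, choose one edge of $H$ on its dual. Give it the sum of $\hat p$ over the subtree of $x$ when it is traversed with $x$ on the left, and the negative of this sum otherwise. All other edges get zero. The tree path from $v$ to a block enters $A$ once more than it leaves if the block is in $A$, and equally often otherwise. So the vector sum of the border is $\hat p(A)$.

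Take $L=\Theta(d\varepsilon^{-1}\log N)$ large enough. Apply Lemma 4.4 for every shift, and output all the resulting plans. This takes $n^{O(d/\varepsilon)}$ operations.

Given a plan $(A,B)$, consider an edge $uv$ with $u\in A$ and $v\in B$. The measure $\sum_gp_g/p_g(V)$ has total mass $d$. By Lemma 4.3 and averaging, for some shift the free faces have mass at most $\varepsilon/2$.

A minimal path equivalent to the border of $A$ is the border of a district $A''$ that differs from $A$ only in free blocks. By Lemmas 4.3 and 4.4, some listed plan $(A',B')$ has $\hat p(A')=\hat p(A'')$. The free blocks and the rounding each contribute an error of at most $\varepsilon p_g(V)/2$. ∎

## References

[1] B. S. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.

[2] M. Bentert, D. Cavallaro, S. Wiederrecht. A dichotomy for terminal cyclability. arXiv:2611.06234.

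[3] H. L. Bodlaender, M. Cygan, S. Kratsch, J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. *Inf. Comput.*, 2015.

[4] H.-L. Chen, P.-Y. Chou, P. Dharangutte, J. Gao, S.-E. Huang, F.-Y. Yu. Packing compact subgraphs with applications to districting. arXiv:2604.09522.

[5] J. Chlebíková. Approximating the maximally balanced connected partition problem in graphs. *Inf. Process. Lett.*, 1996.

[6] G. Chuang, O. Hanguir, C. Stein. Drawing competitive districts in redistricting. *FORC*, 2024.

[7] J. Chuzhoy, D. H. K. Kim, R. Nimavat. New hardness results for routing on disjoint paths. *STOC*, 2017.

[8] V. Chvátal, D. Sankoff. Longest common subsequences of two random sequences. *J. Appl. Probab.*, 1975.

[9] V. Cohen-Addad, P. N. Klein, D. Marx. On the computational tractability of a geographic clustering problem arising in redistricting. arXiv:2009.00188.

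[10] P. Dharangutte, J. Gao, S.-E. Huang, F.-Y. Yu. Hardness and approximation algorithms for balanced districting problems. arXiv:2501.17277.

[11] J. Dippel, M. Dupré la Tour, A. Niu, S. Roy, A. Vetta. Gerrymandering planar graphs. arXiv:2312.14721.

[12] M. E. Dyer, A. M. Frieze. On the complexity of partitioning graphs into connected subgraphs. *Discrete Appl. Math.*, 1985.

[13] D. Eppstein. Subgraph isomorphism in planar graphs and related problems. *J. Graph Algorithms Appl.*, 1999.

[14] U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM*, 1998.

[15] H. Gahlawat, A. Rathod, M. Zehavi. (Almost-)optimal FPT algorithm and kernel for $T$-Cycle on planar graphs. arXiv:2504.19301.

[16] J. K. Park, C. A. Phillips. Finding minimum-quotient cuts in planar graphs. *STOC*, 1993.

[17] L. J. Schulman, D. Zuckerman. Asymptotically good codes correcting insertions, deletions, and transpositions. *IEEE Trans. Inf. Theory*, 1999.

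[18] S. Soltan, M. Yannakakis, G. Zussman. Doubly balanced connected graph partitioning. arXiv:1607.06509.

## A Omitted Proofs from Section 3

*Proof of Lemma 3.2.* It suffices to show that a uniformly random word conflicts with a fixed word with probability below $1/M$. The words can then be chosen greedily by exhaustive search. This takes polynomial time, because the alphabet is fixed and $\ell=O(\log M)$.

(1) For a given $z$, there are at most $\ell^2$ choices for the starts of the two substrings. There are at most
$$\binom{\lfloor1.02z\rfloor}{z}^2\le(51e)^{z/25}\le2^{0.3z}$$
choices for the matched positions. Each choice succeeds with probability $2^{-z}$. The total probability is at most $\ell^32^{-0.7\delta\ell}$, which is below $1/M$ for a suitable $\ell=O_\delta(\log M)$.

(2) Let $\lambda=2^{-T-3}$, $K=16/\lambda^2$ and $z=\lceil\log_2M\rceil+1$. A random word of length $z/\lambda$ over $\{1,\dots,K\}$ shares a subsequence of length $z$ with a fixed word of that length with probability at most
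$$\binom{z/\lambda}{z}^2K^{-z}\le(e^2/16)^z<1/M.$$
Choose $M$ such words greedily. Then replace each letter $a$ by $(+a,-a)$, so that $\ell=2z/\lambda$. A common subsequence now has fewer than $z$ letters of each sign. ∎

## B Omitted Proofs from Section 4

*Proof of Lemma 4.1.* (1) Adjacent faces differ in level by at most one. So each edge of $\partial X$ separates a level-$j$ face of $X$ from a face of level $j-1$, and its ends have level $j$. This also shows that contours are edge-disjoint.

The set $\partial X$ is a nonempty even subgraph, so it contains a cycle $C$. Every face of level below $j$ reaches $f_0$ through vertices of level below $j$, so it is outside $C$. The faces inside $C$ thus have level at least $j$. They are connected through shared edges and include a face of $X$, so they all belong to $X$. Conversely, $X$ cannot cross $C$. Hence $X$ is the inside of $C$, and $\partial X=C$.

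(2) The path cuts the outside of $C_X$ into two discs on the sphere. The disc without $f_0$ borders an edge of $C_X$, so it contains a face of level $j-1$. Hence $j\ge2$. A shortest incidence path from this face to $f_0$ leaves the disc through a vertex of level at most $j-1$. This vertex lies on the given path and is not strictly inside the parent's contour. The ends of the given path are strictly inside that contour, so the path meets it.

(3) Contours of different levels are disjoint. A contour edge of level $j$ that is not on $C_X$ lies outside $C_X$. By (2), a path of such edges cannot leave $C_X$ and return at a different vertex. Both statements follow. ∎

*Proof of Lemma 4.4.* Call a region at a cut level a *cut region*. The *portals* $M_X$ of a cut region $X$ are the vertices strictly inside $C_X$ that have a neighbour on $C_X$. They are subdivision vertices, so an $s$–$t$ path with at most $\kappa$ visits to $C_X$ uses at most $2\kappa$ of them.

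**A tree decomposition.** Let $H^+$ be $H$ together with a node in each face, joined to the vertices of that face. Take a breadth-first tree of the incidence graph rooted at $f_0$. It spans $H^+$. A planar graph with a rooted spanning tree has a tree decomposition, computable in polynomial time, in which each bag is a union of at most three root paths [13]. Fix one for $H^+$. Each bag has at most three vertices of each level.

For a cut region $Y$, let $I_Y$ consist of its faces and the vertices strictly inside $C_Y$. This set is connected in $H^+$, because adjacent faces of $Y$ share a subdivision vertex strictly inside $C_Y$. A root path that enters $I_Y$ never leaves it. So a bag meets at most three sets $I_Y$ of any one level.

Let $X$ be a cut region or the root region, and let $j'$ be the next cut level. Let $U_X$ be the set of vertices of level at most $j'$ strictly inside $C_X$. For the root region, take all vertices of level at most $j'$ and put $M_X=\emptyset$. Make a copy of the decomposition for $X$, replacing each bag $B$ by
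$$(B\cap U_X)\ \cup\ M_X\ \cup\ \bigcup\{M_Y:\ Y\subseteq X\text{ has level }j',\ B\cap I_Y\neq\emptyset\}.$$
Attach the copy for each such $Y$ to a bag of this copy that contains $M_Y$.

Every edge of $H$ lies within some $U_X$ or joins some $C_Y$ to $M_Y$, so it is contained in a bag. The bags containing a vertex of $M_Y$ are connected because $I_Y$ is connected. We obtain a tree decomposition of $H$ in which each bag consists of at most four portal sets and at most $6L$ other vertices.

**Dynamic programming.** Convert it to a nice decomposition in which each edge is introduced once, and add $s,t$ to all bags. A *partial solution* at a node is a set of disjoint directed paths that use edges introduced below the node and have their ends in its bag. We require it to use at most $2\kappa$ bag vertices from each portal set.

Its *signature* consists of its vector sum and the in- and out-degrees of the bag vertices. There are $2^{O(L)}(NW)^{O(d)}$ signatures. Tables are built from the leaves up, by extending and combining the stored solutions in all valid ways.

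We prune each table by the rank-based method [3]. The solutions of one signature have the same set $J$ of $O(L)$ path ends, and each induces a perfect matching on $J$. If $J$ is empty, the solution is empty. Otherwise fix an element of $J$. Represent a matching by the $\mathbb F_2$-vector that indicates the unions of its pairs containing this element. Two matchings form a single cycle exactly when their vectors have inner product 1. For each signature, keep solutions whose vectors form a basis of the span. There are $2^{O(L)}$ of them.

For correctness, take a path as in the lemma and close it with an extra arc $ts$. If its part below a node is pruned, then by linearity some kept solution with the same signature also forms a single cycle with the remaining part. This exchange preserves the vector sum, and also the set of used vertices in every bag outside that subtree. Proceeding upward, the root table contains an $s$–$t$ path with the required sum. ∎
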